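\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\law}{\mathrm{Law}}
\newcommand{\dbl}{d_{BL}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\rate}{\limsup_{N\to\infty}\frac1N\log}

\title[Large deviations for singular diffusions: a short proof]{A short proof of the large deviation principle for singularly interacting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoeksema, Holding, Maurelli and Tse proved a large deviation principle (LDP) for the empirical measure of mean-field diffusions with singular interaction, together with convergence to the McKean--Vlasov equation. We give a short proof of their theorem. H\"older's inequality compares the particle system, near a given measure, with a system of independent particles, and the LDP follows from Sanov's theorem. The argument needs no extension of Varadhan's lemma, no LDP for regular drifts and no moment assumption on the initial law.
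\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider $N$ particles in $\R^d$ that interact, during a time interval $[0,T]$, through their empirical measure:
\begin{equation}\label{eq:particles}
\left\{\quad\begin{aligned}
&dX^{N,i}_t=b_t\bigl(X^{N,i}_t,z^N_{\bX,t}\bigr)\,dt+dW^i_t,\qquad i=1,\dots,N,\\
&X^{N,i}_0\text{ i.i.d.\ with law }\rho_0.
\end{aligned}\right.
\end{equation}
The noises $W^i$ are independent Brownian motions, $z^N_{\bX}=\frac1N\sum_i\delta_{X^{N,i}}$ is a random probability measure on the path space $S=C([0,T];\R^d)$, and $z^N_{\bX,t}$ is its marginal at time $t$. For regular $b$ it is classical \cite{Szn91} that $z^N_{\bX}$ approaches the law of the solution to the McKean--Vlasov equation
\begin{equation}\label{eq:mckean}
dX_t=b_t\bigl(X_t,\law(X_t)\bigr)\,dt+dW_t,\qquad \law(X_0)=\rho_0,
\end{equation}
and large deviation principles (LDPs) around this limit can be found in \cite{DG87,BDF12,CDFM20}.

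Hoeksema, Holding, Maurelli and Tse \cite{HHMT} obtained an LDP for \emph{singular} drifts of the form
\begin{equation}\label{eq:drift}
b_t(x,\mu)=\psi\bigl(x,\mu,\varphi_t*\mu(x)\bigr),\qquad \varphi_t*\mu(x)=\int_{\R^d}\varphi_t(x-y)\,d\mu(y),
\end{equation}
where the kernel $\varphi$ may be unbounded and discontinuous. Our purpose is to give a short proof of their main theorem. To state it, let $R(\cdot\|\cdot)$ denote relative entropy, let $\WW$ be the Wiener measure with initial law $\rho_0$, and for $\mu\in\cP(S)$ let $\WW^\mu$ be the law of the solution to the \emph{frozen} equation
\begin{equation}\label{eq:frozen}
dX^\mu_t=b_t(X^\mu_t,\mu_t)\,dt+dW_t,\qquad \law(X^\mu_0)=\rho_0.
\end{equation}

\begin{thm}\label{thm:main}
Let $\rho_0\in\cP(\R^d)$ be arbitrary, and let $b$ be given by \eqref{eq:drift}, where
\begin{enumerate}[label=(\roman*)]
\item $\psi:\R^d\times\cP(\R^d)\times\R^d\to\R^d$ is Lipschitz, with the bounded Lipschitz metric on $\cP(\R^d)$;
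\item $|\psi(x,\mu,z)|\le L(1+|z|)$ for some constant $L$ and all $x,\mu,z$;
\item $\varphi\in L^q((0,T),L^p(\R^d))+L^\infty((0,T)\times\R^d)$, with $p,q\in[2,\infty]$ and $d/p+2/q<1$.
\end{enumerate}
Then the laws $Q^N$ of $z^N_{\bX}$ satisfy an LDP on $\cP(S)$ with the good rate function
\begin{equation}\label{eq:ratefunction}
\cF(\mu)=\begin{cases}R(\mu\|\WW^\mu)&\text{if }R(\mu\|\WW)<\infty,\\ +\infty&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $\cF$ has a unique minimizer $\bar\mu$, this minimizer is the unique law of a solution to \eqref{eq:mckean}, and $z^N_{\bX}\to\bar\mu$ almost surely.
\end{thm}

Two conventions are in force. First, a \emph{solution} of an SDE is a weak solution along which the drift is almost surely square integrable in time. This is the class used in \cite{KR05} and, for the particle system, in \cite[Lemma 4.1]{HHMT}. For \eqref{eq:mckean}, uniqueness is proved in \cite[Proposition 4.23]{HHMT} within the subclass of solutions of finite entropy. Second, we fix a Borel version of $\varphi$ with $\varphi_t(0)=0$, which removes self-interaction as in \cite[Remark 4.9]{HHMT}. In fact we only use $\int_0^T|\varphi_t(0)|^2dt<\infty$. Numbers in references to \cite{HHMT} are those of the arXiv version of February 2020.

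Theorem \ref{thm:main} is \cite[Theorem 1.1]{HHMT} without the assumption that $\rho_0$ has all exponential moments, which was suspected there to be superfluous (Remark 4.4). As in that paper, the LDP, the uniqueness among laws of finite entropy and the convergence remain true when (iii) is weakened to
\begin{equation}\label{eq:expint}
\E\Bigl[e^{\beta\int_0^T|\varphi_t(W^1_t-W^2_t)|^2dt}\Bigr]<\infty\qquad\text{for all }\beta>0,
\end{equation}
where $W^1,W^2$ are independent with law $\WW$.

\medskip

The proof in \cite{HHMT} writes the Girsanov density of \eqref{eq:particles} as the exponential of an energy of the empirical measure. This energy contains a stochastic integral and is discontinuous. It is first constructed as a measurable function of the measure. Varadhan's lemma is then extended by means of a stability theory for convex functionals, the extension is adapted to Gibbs-like measures, and the result is applied to an approximation that starts from the LDP for Lipschitz drifts in \cite{CDFM20}.

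We use none of these steps. Following an idea of Dawson and G\"artner \cite{DG87}, we work near one measure $\mu$ at a time and compare \eqref{eq:particles} with $N$ independent copies of \eqref{eq:frozen}. For these copies, Sanov's theorem already gives the rate $R(\mu\|\WW^\mu)$ at $\mu$. The comparison is made by the elementary inequality
\[
\PP^u(A)\le \PP^v(A)^{1-2\theta}\;\E\Bigl[1_A\,e^{2\|v\|^2+\theta^{-2}\|u-v\|^2}\Bigr]^{\theta},\qquad 0<\theta<\tfrac12,
\]
between the laws of Brownian motion with drifts $u$ and $v$, where $\|\cdot\|$ is the $L^2$ norm in time. The last factor contains no stochastic integral. Since it is raised to the power $\theta$, it need not be small: any bound $e^{KN}$ with $K$ independent of $\theta$ will do. Such a bound follows by splitting $\varphi$ into a Lipschitz part, controlled by the distance from the empirical measure to $\mu$, and a remainder, controlled by its exponential moments.

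\medskip

\paragraph{\bf\em Organization of the paper.} Section \ref{s:local} proves the inequality above and turns it into a criterion for the LDP. In Section \ref{s:singular} we check the criterion for \eqref{eq:drift} and prove uniqueness of the minimizer by Gr\"onwall's lemma. Together with the classical estimate in Appendix \ref{s:app}, this proves Theorem \ref{thm:main}. Section \ref{s:general} is not needed for that theorem. It shows that the same criterion gives the general LDP of \cite[Theorem 4.5]{HHMT}, which covers many-particle interactions. Sources for the individual ideas are given in the background paragraphs.

\section{A local change of measure}\label{s:local}

\subsection{Notations and preliminary results}

We write $\langle f,\mu\rangle=\int f\,d\mu$. The space $S$ carries the supremum norm $|\cdot|_\infty$, and spaces of probability measures carry the metric
\[
\dbl(\mu,\nu)=\sup\bigl\{\langle f,\mu-\nu\rangle:\ |f|\le1,\ \mathrm{Lip}(f)\le1\bigr\},
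\]
which induces the weak topology. Time marginals satisfy $\dbl(\mu_t,\nu_t)\le\dbl(\mu,\nu)$. Let $B_r(\mu)$ be the open ball in $\cP(S)$, and let $D=\{\mu\in\cP(S):R(\mu\|\WW)<\infty\}$. A sequence $Q^N$ satisfies an LDP with rate function $I$ if $I$ is lower semi-continuous and, for all Borel sets $A$,
\[
-\inf_{A^o}I\le\liminf_{N\to\infty}\frac1N\log Q^N(A)\le\rate Q^N(A)\le-\inf_{\bar A}I.
\]
The rate function is good if its sub-level sets are compact.

From now on $W^1,\dots,W^N$ are the coordinates on $S^N$ and $z^N=\frac1N\sum_i\delta_{W^i}$. The symbol $\E$ denotes expectation under $\PP=\WW^{\otimes N}$, and $(\cG_t)$ is the completed natural filtration. For a progressively measurable $\R^{Nd}$-valued process $u$ with $\|u\|^2:=\int_0^T|u_t|^2dt<\infty$ a.s., put
\[
Z(u)=\exp\Bigl(\sum_{i=1}^N\int_0^Tu^i_t\cdot dW^i_t-\frac12\|u\|^2\Bigr),\qquad \PP^u=Z(u)\,\PP.
\]
We have $\E Z(u)\le1$, because a positive local martingale is a supermartingale. We use four textbook results.

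\begin{enumerate}[label=(F\arabic*)]
\item\label{F:girs} \emph{Girsanov's theorem} \cite[Section 3.5 and Proposition 5.3.10]{KS91}. Let $u_t=c_t(W^1_t,\dots,W^N_t)$ with $c$ Borel and $\E e^{\|u\|^2/2}<\infty$. Then the SDE in $\R^{Nd}$ with drift $c$, unit diffusion and initial law $\rho_0^{\otimes N}$ has a solution, and every solution has law $\PP^u$.
\item\label{F:sanov} \emph{Sanov's theorem} \cite[Lemma 6.2.6 and Theorem 6.2.10]{DZ}. For $\nu\in\cP(S)$, the laws of $z^N$ under $\nu^{\otimes N}$ are exponentially tight and satisfy an LDP with rate function $R(\cdot\|\nu)$.
\item\label{F:local} \emph{Local form of the LDP} \cite[Theorems 4.1.11, 4.1.18 and Lemma 1.2.18]{DZ}. Set
\[
\overline\ell(\mu)=\lim_{r\to0}\rate Q^N(B_r(\mu)),
\]
and define $\underline\ell(\mu)$ in the same way with $\liminf$. An LDP with rate function $I$ implies $\overline\ell=\underline\ell=-I$. Conversely, these equalities and exponential tightness imply an LDP with good rate function $I$.
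\item\label{F:entropy} \emph{The entropy inequality} \cite[Lemma 6.2.13]{DZ}. For Borel $f\ge0$ we have $\langle f,\mu\rangle\le R(\mu\|\nu)+\log\langle e^f,\nu\rangle$. Recall also that relative entropy is additive on product measures.
\end{enumerate}

\begin{lm}[Comparison inequality]\label{lm:compare}
For $u,v$ as above, every event $A$ and every $\theta\in(0,\frac12)$,
\[
\PP^u(A)\le \PP^v(A)^{1-2\theta}\;\E\Bigl[1_A\,e^{2\|v\|^2+\theta^{-2}\|u-v\|^2}\Bigr]^{\theta}.
\]
\end{lm}

\begin{proof}
Let $w=2v+\theta^{-1}(u-v)$, so that $u=(1-2\theta)v+\theta w$. The stochastic integrals cancel, and we get $Z(u)=Z(v)^{1-2\theta}Z(w)^\theta e^{\theta\Gamma}$ with
\begin{align*}
\Gamma&=\frac{(1-2\theta)\|v\|^2+\theta\|w\|^2-\|u\|^2}{2\theta}\\
&=\|v\|^2+\frac1\theta\int_0^Tv_t\cdot(u_t-v_t)\,dt+\frac{1-\theta}{2\theta^2}\|u-v\|^2\ \le\ 2\|v\|^2+\theta^{-2}\|u-v\|^2.
\end{align*}
H\"older's inequality gives $\PP^u(A)\le\PP^v(A)^{1-2\theta}\,\E[Z(w)]^\theta\,\E[1_Ae^{\Gamma}]^\theta$, and $\E Z(w)\le1$.
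\end{proof}

\subsection{A criterion for the LDP}

Let $b^N,b:[0,T]\times\R^d\times\cP(\R^d)\to\R^d$ be Borel. We allow the particle system \eqref{eq:particles} to have drift $b^N$, while \eqref{eq:frozen} has drift $b$. For Theorem \ref{thm:main} we will take $b^N=b$. The interacting and the frozen drift, evaluated along the Brownian paths, are
\[
u^N_t=\bigl(b^N_t(W^i_t,z^N_t)\bigr)_{i\le N},\qquad v^{N,\mu}_t=\bigl(b_t(W^i_t,\mu_t)\bigr)_{i\le N}.
\]

\begin{thm}\label{thm:criterion}
Assume that, for every $\beta>0$ and every $\mu\in D$,
\begin{subequations}
\begin{align}
\rate\E\,e^{\beta\|u^N\|^2}&<\infty,\label{eq:a}\\
\E\,e^{\beta\|v^{1,\mu}\|^2}&<\infty,\label{eq:b}\\
\lim_{r\to0}\rate\E\Bigl[1_{B_r(\mu)}(z^N)\,e^{\beta\|u^N-v^{N,\mu}\|^2}\Bigr]&\le K_\mu,\label{eq:c}
\end{align}
\end{subequations}
where $K_\mu<\infty$ does not depend on $\beta$. Then the laws $Q^N$ of $z^N_{\bX}$ are well defined for large $N$ and satisfy an LDP with the good rate function \eqref{eq:ratefunction}.
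\end{thm}

\begin{proof}
By \ref{F:girs}, for large $N$ the particle system has the unique law $\PP^{u^N}$, so $Q^N$ is the law of $z^N$ under $\PP^{u^N}$. Likewise, for $\mu\in D$ the measure $\WW^\mu$ is well defined and $\PP^{v^{N,\mu}}=(\WW^\mu)^{\otimes N}$. Let $P^N$ and $P^N_\mu$ be the laws of $z^N$ under $\WW^{\otimes N}$ and $(\WW^\mu)^{\otimes N}$. By \ref{F:local}, it suffices to show that $Q^N$ is exponentially tight and that $\overline\ell=\underline\ell=-\cF$.

\medskip
\paragraph{\indent\em Exponential tightness and $\mu\notin D$:} Take $v=0$ and $\theta=1/4$ in Lemma \ref{lm:compare}. By \eqref{eq:a} there is a constant $C$ such that, for large $N$ and all Borel sets $A\subset\cP(S)$,
\[
Q^N(A)\le e^{CN}P^N(A)^{1/2}.
\]
So $Q^N$ inherits exponential tightness from $P^N$. By \ref{F:sanov} and \ref{F:local} we also get $\overline\ell(\mu)\le C-\frac12R(\mu\|\WW)$, which equals $-\infty$ for $\mu\notin D$.

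\medskip
\paragraph{\indent\em The case $\mu\in D$:} Write $u=u^N$, $v=v^{N,\mu}$, $B_r=B_r(\mu)$, and fix $\theta\in(0,\frac12)$. By H\"older's inequality and independence,
\begin{multline*}
\E\Bigl[1_{B_r}(z^N)\,e^{2\|u\|^2+2\|v\|^2+\theta^{-2}\|u-v\|^2}\Bigr]\\
\le\Bigl(\E\,e^{6\|u\|^2}\Bigr)^{1/3}\Bigl(\E\,e^{6\|v^{1,\mu}\|^2}\Bigr)^{N/3}\,\E\Bigl[1_{B_r}(z^N)\,e^{3\theta^{-2}\|u-v\|^2}\Bigr]^{1/3}.
\end{multline*}
By \eqref{eq:a}--\eqref{eq:c}, there is a constant $K$, \emph{independent of $\theta$}, such that this is at most $e^{KN}$ once $r$ is small and $N$ is large (depending on $\theta$). Lemma \ref{lm:compare}, applied to $(u,v)$ and to $(v,u)$, then gives
\[
Q^N(B_r)\le e^{\theta KN}P^N_\mu(B_r)^{1-2\theta},\qquad P^N_\mu(B_r)\le e^{\theta KN}Q^N(B_r)^{1-2\theta}.
\]
Take $\frac1N\log$, let $N\to\infty$ and then $r\to0$. By \ref{F:sanov} and \ref{F:local} applied to $P^N_\mu$,
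\[
\overline\ell(\mu)\le\theta K-(1-2\theta)R(\mu\|\WW^\mu),\qquad -R(\mu\|\WW^\mu)\le\theta K+(1-2\theta)\,\underline\ell(\mu).
\]
Letting $\theta\to0$ yields $\overline\ell(\mu)=\underline\ell(\mu)=-R(\mu\|\WW^\mu)$.
\end{proof}

\paragraph{\bf\em Background} Freezing the measure to obtain local bounds, and globalizing them by exponential tightness, is the method of Dawson and G\"artner \cite[Section 5]{DG87}, who treat continuous drifts and the flow of marginals. For irregular drifts, the closest use of this method that we know is by Lacker \cite{Lac18}. He combines Girsanov's theorem, H\"older's inequality and Sanov's theorem to get an upper bound for bounded measurable drifts. He also remarks that the local bounds of \cite{DG87} could be derived in the $\tau$-topology, where exponential tightness is the obstacle to a full LDP. Lemma \ref{lm:compare} is a variant of the R\'enyi divergence bounds for rare events in \cite{ACD15}. The device of a constant that is uniform in $\beta$ is taken from \cite{HHMT}. Our contribution is to combine these ideas in the criterion above, which is easy to check for singular drifts in the weak topology.

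\section{Singular interaction kernels}\label{s:singular}

\subsection{Notations and preliminary results}

In this section $b^N=b$ is given by \eqref{eq:drift}. We assume (i) and (ii) of Theorem \ref{thm:main} and \eqref{eq:expint}, and we enlarge $L$ so that
\[
|\psi(x,\mu,z)-\psi(x,\nu,z')|\le L\bigl(\dbl(\mu,\nu)+|z-z'|\bigr).
\]
A convolution $\varphi_t*\mu(x)$ that does not converge absolutely is set to $0$. For a kernel $\eta$, define
\[
V_\eta(x,y)=\int_0^T|\eta_t(x_t-y_t)|^2\,dt,\qquad x,y\in S.
\]
For a function $U$ on $S^k$ we abbreviate $\E\,e^{U(W^1,\dots,W^k)}$ to $\E\,e^U$. Thus \eqref{eq:expint} says that $\E\,e^{\beta V_\varphi}<\infty$ for all $\beta>0$. Only the case $k=2$ of the next lemma is needed for Theorem \ref{thm:main}.

\begin{lm}\label{lm:moments}
Let $U:S^k\to[0,\infty]$ be Borel, $N\ge k$ and $\mu\in D$. Then
\begin{subequations}
\begin{align}
\E\exp\Bigl(N^{1-k}\sum_{i_1,\dots,i_k\text{ distinct}}U(W^{i_1},\dots,W^{i_k})\Bigr)&\le\bigl(\E\,e^{kU}\bigr)^{N/k},\label{eq:hoeffding}\\
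\E\exp\bigl\langle U(W^1,\cdot),\mu^{\otimes(k-1)}\bigr\rangle&\le e^{(k-1)R(\mu\|\WW)}\,\E\,e^{U}.\label{eq:mixed}
\end{align}
\end{subequations}
\end{lm}

\begin{proof}
Let $m=\lfloor N/k\rfloor$. For a permutation $\sigma$ of $\{1,\dots,N\}$, let
\[
\Sigma_\sigma=\sum_{l=0}^{m-1}U\bigl(W^{\sigma(lk+1)},\dots,W^{\sigma(lk+k)}\bigr),
\]
which is a sum of $m$ independent terms. The average of $\Sigma_\sigma$ over $\sigma$ is $m$ times the average of $U$ over tuples of distinct indices, and there are at most $N^{k-1}(N-k+1)\le N^{k-1}km$ such tuples. Hence the exponent in \eqref{eq:hoeffding} is at most the average of $k\Sigma_\sigma$. By Jensen's inequality the left-hand side is at most $(\E\,e^{kU})^m$, and \eqref{eq:hoeffding} follows.

For \eqref{eq:mixed}, apply \ref{F:entropy} to $U(x,\cdot)$ and the measures $\mu^{\otimes(k-1)}$, $\WW^{\otimes(k-1)}$. Then exponentiate and integrate in $x$ against $\WW$.
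\end{proof}

Take $U=\beta V_\eta$, where $\int_0^T|\eta_t(0)|^2dt<\infty$. The diagonal terms contribute only this constant to $N\langle V_\eta,z^N\otimes z^N\rangle$, and $N\langle V_\eta,z^N\otimes\mu\rangle$ is a sum of $N$ i.i.d.\ terms. Therefore
\begin{subequations}
\begin{align}
\rate\E\,e^{\beta N\langle V_\eta,z^N\otimes z^N\rangle}&\le\frac12\log\E\,e^{2\beta V_\eta},\label{eq:zz}\\
\frac1N\log\E\,e^{\beta N\langle V_\eta,z^N\otimes\mu\rangle}&\le R(\mu\|\WW)+\log\E\,e^{\beta V_\eta}.\label{eq:zmu}
\end{align}
\end{subequations}

\begin{lm}\label{lm:approx}
For every $\beta>0$ there is a bounded Borel kernel $\tilde\varphi$, Lipschitz in space uniformly in time, such that $\E\,e^{\beta V_{\varphi-\tilde\varphi}}\le2$.
\end{lm}

\begin{proof}
Let $\varphi'=\varphi1_{|\varphi|\le n}$. By \eqref{eq:expint} and dominated convergence, $\E\,e^{4\beta V_{\varphi-\varphi'}}\le2$ for some $n$. The spatial mollifications of $\varphi'$ are Lipschitz uniformly in time, are bounded by $n$, and converge to $\varphi'$ Lebesgue-a.e. Since $W^1_t-W^2_t$ has a density for $t>0$, bounded convergence shows that one of them, $\tilde\varphi$, satisfies $\E\,e^{4\beta V_{\varphi'-\tilde\varphi}}\le2$. Now use $V_{\varphi-\tilde\varphi}\le2V_{\varphi-\varphi'}+2V_{\varphi'-\tilde\varphi}$ and the Cauchy--Schwarz inequality.
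\end{proof}

\subsection{The large deviation principle}

\begin{prop}\label{prop:ldp}
The hypotheses of Theorem \ref{thm:criterion} hold, with $K_\mu=R(\mu\|\WW)+1$. In particular, $Q^N$ satisfies an LDP with good rate function $\cF$.
\end{prop}

\begin{proof}
By (ii) and Jensen's inequality, $|b_t(x,\nu)|^2\le2L^2(1+|\varphi_t|^2*\nu(x))$. Hence
\begin{equation}\label{eq:growth}
\|u^N\|^2\le2L^2N\bigl(T+\langle V_\varphi,z^N\otimes z^N\rangle\bigr),\qquad
\|v^{1,\mu}\|^2\le2L^2\bigl(T+\langle V_\varphi(W^1,\cdot),\mu\rangle\bigr).
\end{equation}
So \eqref{eq:a} follows from \eqref{eq:zz}, and \eqref{eq:b} from \eqref{eq:mixed}. By \eqref{eq:hoeffding}, the exponential moments of $\|u^N\|^2$ are in fact finite for each $N$, so $Q^N$ is defined for all $N$.

To prove \eqref{eq:c}, fix $\beta>0$ and put $c=3L^2\beta$. By Lemma \ref{lm:approx} we can write $\varphi=\tilde\varphi+\eta$, where $\E\,e^{4cV_\eta}\le2$ and each $\tilde\varphi_t$ has supremum and Lipschitz constant at most some $\Lambda<\infty$. For $\nu\in\cP(S)$ we then have $|\tilde\varphi_t*(\nu_t-\mu_t)|\le\Lambda\,\dbl(\nu,\mu)$, and so
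\[
|b_t(x,\nu_t)-b_t(x,\mu_t)|^2\le3L^2\Bigl((1+\Lambda)^2\dbl(\nu,\mu)^2+|\eta_t|^2*\nu_t(x)+|\eta_t|^2*\mu_t(x)\Bigr).
\]
Take $\nu=z^N$ and $x=W^i_t$, integrate in $t$ and sum over $i$. On the event $\{z^N\in B_r(\mu)\}$ this gives
\[
\beta\|u^N-v^{N,\mu}\|^2\le cN\Bigl(T(1+\Lambda)^2r^2+\langle V_\eta,z^N\otimes z^N\rangle+\langle V_\eta,z^N\otimes\mu\rangle\Bigr).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:zz} and \eqref{eq:zmu}, the limit superior in \eqref{eq:c} is at most
\[
cT(1+\Lambda)^2r^2+\frac14\log\E\,e^{4cV_\eta}+\frac12\Bigl(R(\mu\|\WW)+\log\E\,e^{2cV_\eta}\Bigr)\le cT(1+\Lambda)^2r^2+R(\mu\|\WW)+1.
\]
Letting $r\to0$ completes the proof.
\end{proof}

\subsection{Uniqueness for the McKean--Vlasov SDE}

The zeros of $\cF$ are the measures $\mu\in D$ with $\mu=\WW^\mu$. By \eqref{eq:b} and \ref{F:girs}, they are exactly the laws of finite entropy that solve \eqref{eq:mckean}.

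\begin{prop}\label{prop:unique}
The function $\cF$ has exactly one zero $\bar\mu$. Moreover, $z^N_{\bX}\to\bar\mu$ almost surely, however the systems \eqref{eq:particles} are realized on a common probability space.
\end{prop}

\begin{proof}
The LDP applied to the whole space gives $\inf\cF=0$, and a good rate function attains its infimum. Now let $\mu$ and $\nu$ be two zeros, and set
\[
\Delta_t(x)=b_t(x,\mu_t)-b_t(x,\nu_t),\qquad \kappa(t)=\bigl\langle|\varphi_t|^2*(\mu_t+\nu_t),\mu_t\bigr\rangle.
\]
By \ref{F:entropy} and \eqref{eq:expint}, $\int_0^T\kappa\,dt=\langle V_\varphi,\mu\otimes\mu+\mu\otimes\nu\rangle$ is finite. By (ii), so is $\int_0^T\langle|\Delta_t|^2,\mu_t\rangle\,dt$.

Let $f,g>0$ be the densities of $\mu,\nu$ with respect to $\WW$ on $\cG_t$, and let $H(t)=\langle\log(f/g),\mu\rangle$. Girsanov's formula gives
\[
\log\frac fg=\int_0^t\Delta_s(x_s)\cdot d\tilde W_s+\frac12\int_0^t|\Delta_s(x_s)|^2ds,
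\]
where $\tilde W$ is a Brownian motion under $\mu$. The stochastic integral is square integrable under $\mu$ and has mean zero, so
\begin{equation}\label{eq:H}
H(t)=\frac12\int_0^t\langle|\Delta_s|^2,\mu_s\rangle\,ds<\infty.
\end{equation}
Since $1-a\le-\log a$, we have $\langle(\sqrt f-\sqrt g)^2,\WW\rangle=2\langle1-\sqrt{g/f},\mu\rangle\le H(t)$. Write $f-g=(\sqrt f+\sqrt g)(\sqrt f-\sqrt g)$ and apply the Cauchy--Schwarz inequality. For every $\cG_t$-measurable $F\in L^2(\mu+\nu)$, this yields
\[
|\langle F,\mu-\nu\rangle|^2\le2\,\langle|F|^2,\mu+\nu\rangle\,H(t).
\]
Taking $|F|\le1$ gives $\dbl(\mu_t,\nu_t)^2\le4H(t)$. Taking $F(y)=\varphi_t(x-y_t)$ as well, we find that for a.e.\ $t$ and $\mu_t$-a.e.\ $x$,
\[
|\Delta_t(x)|^2\le2L^2\Bigl(4+2\,|\varphi_t|^2*(\mu_t+\nu_t)(x)\Bigr)H(t).
\]
Inserting this in \eqref{eq:H} gives $H(t)\le L^2\int_0^t(4+2\kappa(s))H(s)\,ds$. By Gr\"onwall's lemma $H(T)=0$, that is, $\mu=\nu$.

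Finally, since $\cF$ is good, its infimum outside any ball $B_r(\bar\mu)$ is positive. By the LDP the probabilities $Q^N(B_r(\bar\mu)^c)$ are summable, and the Borel--Cantelli lemma gives almost sure convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (iii), Lemma \ref{lm:khas} shows that $\sup_{y\in S}\E\,e^{\beta V_\varphi(W^1,y)}<\infty$ for all $\beta>0$. This implies \eqref{eq:expint}, so Propositions \ref{prop:ldp} and \ref{prop:unique} apply.

It remains to check that the law $\mu$ of any solution to \eqref{eq:mckean} lies in $D$. Let $v=v^{1,\mu}$. By \eqref{eq:growth}, Jensen's inequality and Lemma \ref{lm:khas}, $\|v\|^2$ has all exponential moments. Hence $\mu=Z(v)\WW$ by \ref{F:girs}. Since $Z(v)^2=Z(4v)^{1/2}e^{3\|v\|^2}$, we get $\E Z(v)^2\le(\E\,e^{6\|v\|^2})^{1/2}<\infty$, and so $\mu\in D$.
\end{proof}

\paragraph{\bf\em Background} Inequality \eqref{eq:hoeffding} is Hoeffding's averaging argument \cite{Hoe63}. Versions of both bounds in Lemma \ref{lm:moments}, and the approximation in Lemma \ref{lm:approx}, also appear in \cite[Lemmas 3.8 and B.4, proof of Proposition 4.13]{HHMT}. Uniqueness is proved there by a contraction argument for the densities. The route through relative entropy and a weighted Pinsker inequality comes from Lacker \cite{Lac18,Lac23} and was developed by Han \cite{Han22}, who also treats $L^q_t(L^p_x)$ kernels. We use the Hellinger form of that inequality, for which the integrability of $\kappa$ suffices. Other results on well-posedness and convergence for such kernels are in \cite{RZ21,HRZ22}.

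\section{Extension to general drifts}\label{s:general}

We return to arbitrary Borel drifts $b^N$ and $b$. For a drift $c$, and for $\nu$ either deterministic or equal to $z^N$, write $c[\nu]$ for the process $(c_t(W^i_t,\nu_t))_{i\le N}$. Thus $u^N=b^N[z^N]$ and $v^{N,\mu}=b[\mu]$. Let $d_1$ be the $1$-Wasserstein distance. The next statement contains \cite[Theorem 4.5]{HHMT}, where $G_\lambda$ is the time integral of a function of the $k$ positions. The assumption on $\rho_0$ serves only to handle $d_1$.

\begin{thm}\label{thm:general}
Suppose that $\int e^{\beta|x|}d\rho_0(x)<\infty$ for all $\beta>0$, and fix $k\ge1$. Suppose that for each $\lambda>0$ there are Borel drifts $b_\lambda,b^N_\lambda$ and a Borel function $G_\lambda:S^k\to[0,\infty]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The drift $b_\lambda$ is bounded, and it is $d_1$-Lipschitz on measures with finite first moment, uniformly in $(t,x)$. The drifts $b^N_\lambda$ are bounded uniformly in $N$, and $\|(b^N_\lambda-b_\lambda)[z^N]\|^2\le c_{\lambda,N}N$ a.s., with constants $c_{\lambda,N}\to0$ as $N\to\infty$.
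\item For all $N$ and all $\mu\in D$, almost surely,
\begin{align*}
\|(b^N-b^N_\lambda)[z^N]\|^2&\le N^{1-k}\sum_{i_1,\dots,i_k\text{ distinct}}G_\lambda(W^{i_1},\dots,W^{i_k}),\\
\int_0^T|b_t-b_{\lambda,t}|^2(W^1_t,\mu_t)\,dt&\le\bigl\langle G_\lambda(W^1,\cdot),\mu^{\otimes(k-1)}\bigr\rangle.
\end{align*}
\item There is $K<\infty$ such that $\limsup_{\lambda\to0}\E\,e^{\beta G_\lambda}\le K$ for all $\beta>0$.
\end{enumerate}
Then $Q^N$ satisfies an LDP with the good rate function \eqref{eq:ratefunction}.
\end{thm}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:criterion}. Given $\beta$, put $\gamma=16\beta$ and choose $\lambda$ with $\E\,e^{k\gamma G_\lambda}\le K+1$. Since $b^N_\lambda$ and $b_\lambda$ are uniformly bounded, \eqref{eq:a} and \eqref{eq:b} follow from (ii) and Lemma \ref{lm:moments}. For \eqref{eq:c}, write $u^N-v^{N,\mu}$ as the sum of
\[
w_1=(b^N-b^N_\lambda)[z^N],\quad w_2=(b^N_\lambda-b_\lambda)[z^N],\quad w_3=b_\lambda[z^N]-b_\lambda[\mu],\quad w_4=(b_\lambda-b)[\mu].
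\]
By H\"older's inequality, the left-hand side of \eqref{eq:c} is at most $\frac14(a_1+\dots+a_4)$, where
\[
a_j=\lim_{r\to0}\rate\E\Bigl[1_{B_r(\mu)}(z^N)\,e^{\gamma\|w_j\|^2}\Bigr].
\]
Lemma \ref{lm:moments} gives $a_1\le\log(K+1)$ and $a_4\le(k-1)R(\mu\|\WW)+\log(K+1)$, and (i) gives $a_2\le0$.

It remains to bound $a_3$. For $M\ge1$ let $\chi_M(x)=(|x|_\infty-M)^+$. The variable $|W^1|_\infty$ has all exponential moments, so $\langle|\cdot|_\infty,\mu\rangle<\infty$ by \ref{F:entropy}. Truncating at $\pm M$ a $1$-Lipschitz function that vanishes at $0$, we see that
\[
d_1(z^N_t,\mu_t)\le M\dbl(z^N,\mu)+\langle\chi_M,z^N+\mu\rangle.
\]
As $b_\lambda$ is both bounded and Lipschitz, $\|w_3\|^2\le C_\lambda N\sup_td_1(z^N_t,\mu_t)$ for some constant $C_\lambda$. Hence
\[
a_3\le\gamma C_\lambda\langle\chi_M,\mu\rangle+\log\E\,e^{\gamma C_\lambda\chi_M},
\]
which tends to $0$ as $M\to\infty$. Thus \eqref{eq:c} holds with $K_\mu=kR(\mu\|\WW)+\log(K+1)$.
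\end{proof}

\appendix

\section{\texorpdfstring{An $L^q_t(L^p_x)$-estimate}{An Lq(Lp)-estimate}}\label{s:app}

The following bound is classical and rests on Khasminskii's argument \cite{Kha59}; see also \cite{KR05}.

\begin{lm}\label{lm:khas}
If $\varphi$ satisfies (iii) of Theorem \ref{thm:main}, then $\sup_{y\in S}\E\,e^{\beta V_\varphi(W^1,y)}<\infty$ for all $\beta>0$.
\end{lm}

\begin{proof}
Since $W^1_t$ has a density for $t>0$, Lebesgue null sets play no role, and the $L^\infty$ part of $\varphi$ contributes only a bounded factor. So assume $\varphi\in L^q_t(L^p_x)$, and put $f_t=\beta|\varphi_t(W^1_t-y_t)|^2$. The heat kernel at time $t$ has norm at most $Ct^{-d/p}$ in $L^{(p/2)'}$. For an interval $J=[s,s']\subset[0,T]$ of length at most $h$, H\"older's inequality in space and then in time gives
\[
\E\Bigl[\int_Jf_t\,dt\Bigm|\cG_s\Bigr]\le C\beta\int_J(t-s)^{-d/p}\|\varphi_t\|_{L^p}^2\,dt\le C'\beta\,h^{1-d/p-2/q}\,\|\varphi\|^2_{L^q_t(L^p_x)}.
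\]
Choose $h$, independent of $y$, so that the right-hand side is at most $1/2$. Conditioning successively on $\cG_{t_{n-1}},\dots,\cG_{t_1},\cG_s$, we obtain
\[
\E\Bigl[e^{\int_Jf_t\,dt}\Bigm|\cG_s\Bigr]=\sum_{n\ge0}\E\Bigl[\int_{s<t_1<\dots<t_n<s'}f_{t_1}\cdots f_{t_n}\,dt_1\cdots dt_n\Bigm|\cG_s\Bigr]\le\sum_{n\ge0}2^{-n}=2.
\]
Dividing $[0,T]$ into $\lceil T/h\rceil$ such intervals gives $\E\,e^{\beta V_\varphi(W^1,y)}\le2^{\lceil T/h\rceil}$.
\end{proof}

\end{document}
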